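\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Nonlinear elliptic equations with arbitrary potential]{Sharp uniqueness and classification results for nonlinear elliptic equations with arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive solutions of $-\Delta u-\lambda|x|^{-2}u+|x|^\theta u^q=0$ in $\R^N\setminus\{0\}$, $q>1$, were classified by C\^irstea and F\u arc\u a\c seanu. We study $(\star)$ $-\Delta u-V(x)u+b(x)u^q=0$ in an arbitrary domain, with $b>0$ and no assumption on the sign, growth or oscillation of $V$. We prove that $(\star)$ has at most one positive solution for every $V$ if and only if the domain is $s$-parabolic for the weight $b^{-2/(q-1)}$, where $s=2(q+1)/(q-1)$. A solution then exists exactly when the Hardy inequality with weight $V$ fails. In $\R^N\setminus\{0\}$, for $b$ comparable to $|x|^\theta$ and any $V=O(|x|^{-2})$, the positive solutions form a totally ordered interval and inherit the symmetries of the equation.

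We also settle the uniqueness conjecture of Berestycki and Graham for steady states of strong-KPP reactions with Dirichlet conditions. The equation $-\Delta u=u(1-u)$ has at most one bounded positive solution in every domain of $\R^N$ if $N\leq 6$. For each $N\geq 7$, it has a continuum of them in some uniformly smooth domain.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Brezis and V\'eron \cite{BV} discovered that a strong enough absorption erases an isolated singularity: if $N\geq3$ and $q\geq N/(N-2)$, then solutions of $-\Delta u+|u|^{q-1}u=0$ extend across a point. Baras and Pierre \cite{BP} showed that the compact sets with this property are those of zero Bessel capacity $C_{2,q/(q-1)}$. A singular potential changes the picture. The model equation
\begin{equation}\label{model}
-\Delta u-\frac{\lambda}{|x|^2}u+|x|^\theta u^q=0,\quad u>0\quad\text{in }\R^N\setminus\{0\},
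\end{equation}
with $N\geq 3$ and $q>1$, was analyzed near zero in \cite{GV,C,WD}, and globally by C\^irstea and F\u arc\u a\c seanu \cite{CF}. Set
\[
\Theta:=\frac{\theta+2}{q-1},\qquad \lambda^*:=\Theta(N-2-\Theta),\qquad \lambda_H:=\frac{(N-2)^2}{4}.
\]
By \cite{CF}, problem \eqref{model} has no solution if $\lambda\leq\lambda^*$, an ordered one-parameter family of radial solutions if $\lambda^*<\lambda\leq\lambda_H$, and a single solution if $\lambda>\lambda_H$. The range of multiplicity disappears precisely when $\Theta=(N-2)/2$.

In these works, uniqueness comes from the asymptotic profile of the solutions, which requires precise knowledge of the potential. The situation is similar for logistic equations in unbounded domains, where the uniqueness theorems assume asymptotic or spectral conditions at infinity \cite{DM,BHR,BG}.

Here we determine when the absorption alone selects the solution, whatever the potential. Let $q>1$, let $\Omega\subseteq\R^N$ be a domain, and let $\Gamma$ be a relatively open, possibly empty, subset of $\partial\Omega$. We consider the equation
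\begin{equation}\label{eq}
-\Delta u-V(x)\,u+b(x)\,u^q=0\quad\text{in }\Omega,
\end{equation}
subject to
\begin{equation}\label{bc}
u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\Gamma.
\end{equation}
The function $b$ is continuous and positive on $\Omega_\Gamma:=\Omega\cup\Gamma$. A \emph{potential} is any measurable function $V$ that is bounded on compact subsets of $\Omega_\Gamma$. Nothing is required of $u$, $V$ or $b$ near $\partial\Omega\setminus\Gamma$ or at infinity. We write $Q_V\geq0$ when $V$ satisfies the Hardy inequality
\[
Q_V(\phi):=\int_\Omega\left(|\nabla\phi|^2-V\phi^2\right)dx\geq0\quad\text{for all }\phi\in C_c^\infty(\Omega).
\]
Solutions, sub-solutions and super-solutions belong to $C^1(\Omega)\cap C(\Omega_\Gamma)$ and are understood in the weak sense. Let $\Lip(\Omega_\Gamma)$ be the space of Lipschitz functions with compact support in $\Omega_\Gamma$. They need not vanish on $\Gamma$.

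\begin{definition}
Let $s:=2(q+1)/(q-1)$. We say that \emph{condition $(\mathcal C)$} holds if there exist $\zeta_k\in\Lip(\Omega_\Gamma)$ such that
\[
0\leq\zeta_k\leq1,\qquad \zeta_k\to1\ \text{ a.e. in }\Omega,\qquad \int_\Omega b^{-\frac{2}{q-1}}\,|\nabla\zeta_k|^s\,dx\to0.
\]
\end{definition}

For $\Gamma=\emptyset$, this is the $s$-parabolicity of $\Omega$ with the weight $b^{-2/(q-1)}$.

\subsection{Main results}

Our first theorem shows that this condition answers the question exactly.

\begin{theorem}[Existence and uniqueness for all potentials]\label{main}
Suppose that either $\Gamma=\emptyset$ and $\Omega$ is any domain, or $\Gamma=\partial\Omega_0$ and $\Omega=\Omega_0\setminus K$, where $K$ is a compact subset of a smooth bounded domain $\Omega_0$. The following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] Condition $(\mathcal C)$ holds.
\item[{\rm(b)}] For every potential $V$, problem \eqref{eq}--\eqref{bc} has at most one solution.
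\item[{\rm(c)}] For every potential $V$, problem \eqref{eq}--\eqref{bc} has a solution if and only if $Q_V\geq0$ fails.
\end{enumerate}
If $(\mathcal C)$ fails, then there are infinitely many solutions for some smooth potential with $Q_V\geq0$.
\end{theorem}

This yields a counterpart, independent of the potential, of the Brezis--V\'eron and Baras--Pierre theorems.

\begin{corollary}\label{cor}
Let $\Omega=\Omega_0\setminus K$ and $\Gamma=\partial\Omega_0$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[{\rm(1)}] If $b\equiv1$, then {\rm(b)} and {\rm(c)} hold if and only if $K$ has zero $W^{1,s}$-capacity.
\item[{\rm(2)}] If $K=\{0\}$ and $b=|x|^\theta$, then {\rm(b)} and {\rm(c)} hold if and only if $\Theta\leq(N-2)/2$.
\end{enumerate}
\end{corollary}

For $V=\lambda|x|^{-2}$, the threshold in (2) appears in \cite{CF} through a comparison of exponents. The corollary shows that no other potential, however singular, can move it.

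We describe the ideas behind Theorem~\ref{main}. A positive solution $v$ supplies a Hardy inequality with weight $V-bv^{q-1}$. When this inequality is applied to $(u-v)^+$, the potential cancels, and the absorption controls what is left. We thus combine the cut-off argument of Berestycki, Caffarelli and Nirenberg \cite{BCN} with local estimates in the manner of Brezis \cite{Br} and Bernis \cite{Be}. Related volume growth conditions occur in the non-existence theorems of Pigola, Rigoli and Setti \cite{PRS}, together with restrictions on the potential. For the converse, we use the flow of finite energy that exists when $(\mathcal C)$ fails, as in the Kelvin--Nevanlinna--Royden criterion of \cite{GoT}. From this flow we build a function $h$ and set $V=-\Delta h/h$.

In $\R^N\setminus\{0\}$ with a power weight, at least one of the two ends is always $s$-parabolic. This leaves room for only one parameter.

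\begin{theorem}[Classification in $\R^N\setminus\{0\}$]\label{class}
Let $N\geq3$, $\Omega=\R^N\setminus\{0\}$, $\Gamma=\emptyset$ and $C^{-1}|x|^\theta\leq b\leq C|x|^\theta$, where $\theta\in\R$. Let $\mathcal S$ be the set of positive solutions of \eqref{eq}.
\begin{enumerate}
\item[{\rm(1)}] Let $\Theta=(N-2)/2$ and let $V$ be any potential. Then $\mathcal S$ is empty if $Q_V\geq0$, and has exactly one element otherwise.
\item[{\rm(2)}] Let $\Theta\neq(N-2)/2$. Assume that $|x|^2V$ is bounded near zero if $\Theta>(N-2)/2$, and near infinity if $\Theta<(N-2)/2$. Then any two distinct elements of $\mathcal S$ are strictly ordered. For each $x_0\neq0$, the map $u\mapsto u(x_0)$ is a bijection from $\mathcal S$ onto
\begin{enumerate}
\item[{\rm(i)}] an interval $(0,t_+]$ with $0\leq t_+<\infty$, if $Q_V\geq0$;
\item[{\rm(ii)}] an interval $[t_-,t_+]$ with $0<t_-\leq t_+<\infty$, otherwise.
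\end{enumerate}
\end{enumerate}
In both cases, every $u\in\mathcal S$ is invariant under all orthogonal maps that preserve $V$ and $b$. In particular, if $V$ and $b$ are radial, then all positive solutions are radial.
\end{theorem}

The three regimes of \cite{CF} correspond to (i) with $t_+=0$, to (i) with $t_+>0$, and to (ii) with $t_-=t_+$. The fourth possibility also occurs, see Remark~\ref{fourth}. The solutions in Theorem~\ref{class} need not have any asymptotic profile. In place of profiles, we use the Harnack inequality on spheres, as Pinchover \cite{Pi} did for Fuchsian operators.

\subsection{Applications to Fisher--KPP equations in general domains}

We call $f\in C^1([0,1])$ a \emph{strong-KPP reaction} if $f(0)=f(1)=0$ and $f(t)/t$ is strictly decreasing on $(0,1]$. A \emph{steady state} in a domain $\Omega\subseteq\R^N$ is a solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ of
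\begin{equation}\label{kpp}
-\Delta u=f(u),\quad 0<u\leq1\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
As is well known, the bound $u\leq1$ is automatic for bounded solutions if $f$ is extended by negative values to $(1,\infty)$. Let $\lambda_1(\Omega)$ be the bottom of the spectrum of the Dirichlet Laplacian, and set
\[
g(t):=f'(0)-f(t)/t,\qquad g(0):=0.
\]
Berestycki and Graham \cite{BG} proved uniqueness for \eqref{kpp} in uniformly smooth domains that satisfy a spectral non-degeneracy condition, and conjectured that this condition is superfluous. A probabilistic approach to related questions is developed in \cite{MT}. We show that the answer is governed by the Sobolev exponent.

\begin{theorem}[Uniqueness and multiplicity of steady states]\label{KPP}
Let $f$ be a strong-KPP reaction.
\begin{enumerate}
\item[{\rm(1)}] Assume that $N\leq2$, or that $N\geq3$ and $\lim_{t\to0^+}g(t)/t^{q-1}\in(0,\infty)$ for some $1<q\leq\frac{N+2}{N-2}$. Then every domain $\Omega\subseteq\R^N$ has at most one steady state, and none if $\lambda_1(\Omega)\geq f'(0)$.
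\item[{\rm(2)}] Assume that $N\geq3$ and $g(t)=O(t^{q-1})$ as $t\to0^+$ for some $q>\frac{N+2}{N-2}$. Then there are uniformly smooth domains $\Omega\subset\Omega'\subset\R^N$ with $\lambda_1(\Omega')<\lambda_1(\Omega)=f'(0)$, each of which has a continuum of steady states.
\item[{\rm(3)}] For every $N$ and every domain $\Omega\subseteq\R^N$, there are at most countably many $\tau>0$ for which $\tau\Omega$ has more than one steady state.
\end{enumerate}
\end{theorem}

For $f(t)=t(1-t)$ we have $q=2$, so that \emph{uniqueness holds in all domains if and only if $N\leq6$}. The same is true for every strong-KPP reaction of class $C^2$ with $f''(0)<0$. Taking $f(t)=t-t^6$, we see that the conjecture holds for all strong-KPP reactions if and only if $N\leq2$. To our knowledge, Theorems~\ref{main}, \ref{class} and \ref{KPP} are new.

Part (2) is suggested by \cite{CF}. If $\theta=0$, $q>\frac{N+2}{N-2}$ and $\lambda$ is slightly less than $\lambda_H$, then \eqref{model} has solutions behaving like $\gamma|x|^{-\alpha}$ at infinity, for a fixed $\alpha<(N-2)/2$ and all $\gamma>0$. We reproduce the effect of the Hardy potential by slightly deforming the holes of a periodically perforated space.

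\vspace{0.2cm}
{\bf Structure of the paper.} Section~\ref{basic} contains the comparison principle and the \emph{a priori} estimates. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{s3}, and Theorem~\ref{class} in Section~\ref{s4}. In Section~\ref{s5} we construct the perforated domain, which is used in Section~\ref{s6} to prove Theorem~\ref{KPP}. Section~\ref{s7} collects some remarks.

\section{Basic ingredients}\label{basic}

We use freely the Harnack inequality, the strong maximum principle and the $W^{2,p}$ estimates for $\Delta+c(x)$ with bounded $c$ (see \cite{GT}). We also use the method of sub- and super-solutions in bounded domains. In the next two results, $\Omega$ may be any open set.

\begin{lemma}\label{key}
Let $W$ be a potential with $Q_W\geq0$. Let $w\in C^1(\Omega)\cap C(\Omega_\Gamma)$ satisfy $w\leq0$ on $\Gamma$ and
\begin{equation}\label{wineq}
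-\Delta w\leq Ww-R\quad\text{weakly in }\{w>0\},
\end{equation}
where $R$ is continuous and non-negative in $\{w>0\}$. Then
\begin{equation}\label{cacc}
\int_{\{w>0\}}R\,w\,\zeta^2\,dx\leq\int_{\{w>0\}}w^2|\nabla\zeta|^2\,dx\quad\text{for all }\zeta\in\Lip(\Omega_\Gamma).
\end{equation}
If, in addition, $(\mathcal C)$ holds and $R\geq\kappa\, b\,w^q$ for a constant $\kappa>0$, then $w\leq0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $w_\varepsilon:=(w-\varepsilon)^+$. The Lipschitz function $\zeta w_\varepsilon$ has compact support in $\{w>0\}\subseteq\Omega$. We test \eqref{wineq} with $\zeta^2w_\varepsilon$. Since
\[
\nabla w\cdot\nabla(\zeta^2w_\varepsilon)=|\nabla(\zeta w_\varepsilon)|^2-w_\varepsilon^2|\nabla\zeta|^2\quad\text{and}\quad ww_\varepsilon=w_\varepsilon^2+\varepsilon w_\varepsilon,
\]
we obtain
\[
Q_W(\zeta w_\varepsilon)+\int R\,w_\varepsilon\zeta^2\,dx\leq\int w_\varepsilon^2|\nabla\zeta|^2\,dx+\varepsilon\int Ww_\varepsilon\zeta^2\,dx.
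\]
The first term is non-negative, and $W$ and $w$ are bounded on the support of $\zeta$. Letting $\varepsilon\to0$ gives \eqref{cacc}.

For the last claim, let $\zeta_k$ be as in $(\mathcal C)$ and put $I_k:=\int_\Omega b\,(w^+)^{q+1}\zeta_k^s\,dx<\infty$. We apply \eqref{cacc} with $\zeta=\zeta_k^{s/2}$. As $s-2=2s/(q+1)$, H\"older's inequality yields
\[
\kappa I_k\leq\frac{s^2}4\int_\Omega(w^+)^2\zeta_k^{s-2}|\nabla\zeta_k|^2\,dx
\leq\frac{s^2}4\,I_k^{\frac2{q+1}}\left(\int_\Omega b^{-\frac2{q-1}}|\nabla\zeta_k|^s\,dx\right)^{\frac{q-1}{q+1}}.
\]
Hence $I_k\to0$, and $w^+\equiv0$ by Fatou's lemma.
\end{proof}

We recall the ground state substitution. If $v\in C^1(\Omega)$ is positive and $-\Delta v\geq Wv$, then testing with $\phi^2/v$ gives
\begin{equation}\label{gs}
Q_W(\phi)\geq\int_\Omega v^2\,|\nabla(\phi/v)|^2\,dx\geq0\quad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
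The first inequality is an equality when $-\Delta v=Wv$.

\begin{proposition}[Comparison principle]\label{comp}
Assume $(\mathcal C)$ and let $V$ be any potential. Suppose that either $v$ is a positive super-solution of \eqref{eq}, or $v\equiv0$ and $Q_V\geq0$. If $u\in C^1(\Omega)\cap C(\Omega_\Gamma)$ is a sub-solution of \eqref{eq} in $\{u>0\}$ and $u\leq v$ on $\Gamma$, then $u\leq v$ in $\Omega$.
\end{proposition}

\begin{proof}
Set $W:=V-bv^{q-1}$. We have $Q_W\geq0$, by \eqref{gs} or by assumption. The function $w:=u-v$ satisfies \eqref{wineq} with $R=b\,u\,(u^{q-1}-v^{q-1})$. With $\kappa:=\min\{1,q-1\}$, we have $1-t^{q-1}\geq\kappa(1-t)$ on $[0,1]$. Thus $R\geq\kappa\, b\,u^{q-1}w\geq\kappa\, b\,w^q$ in $\{w>0\}$, and Lemma~\ref{key} applies.
\end{proof}

If $\Omega$ is bounded and $\Gamma=\partial\Omega$, then $(\mathcal C)$ holds with $\zeta_k\equiv1$. So Proposition~\ref{comp} contains the usual comparison principle. The next bound is of Keller--Osserman type, compare \cite[Section~4]{CF}.

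\begin{lemma}[\emph{A priori} estimates]\label{KO}
Let $\overline{B_r(x_0)}\subset\Omega$, with $V\leq\Lambda r^{-2}$ and $b\geq b_0>0$ in $B_r(x_0)$. Every non-negative solution of \eqref{eq} satisfies $u(x_0)\leq C\,(b_0r^2)^{-1/(q-1)}$, where $C=C(N,q,\Lambda)$.
\end{lemma}

\begin{proof}
Let $\psi:=1-|x-x_0|^2/r^2$ and $P:=C\,(b_0r^2\psi^2)^{-1/(q-1)}$. In $B_r(x_0)$ we have $\Delta P+VP\leq C_1r^{-2}\psi^{-2}P$ with $C_1=C_1(N,q,\Lambda)$. Hence $P$ is a super-solution if $C^{q-1}\geq C_1$. Since $P$ blows up on $\partial B_r(x_0)$, comparison in a slightly smaller ball gives $u(x_0)\leq P(x_0)$.
\end{proof}

It follows that the non-negative solutions of \eqref{eq} form a compact set in $C^1_{\rm loc}(\Omega)$. In a domain, each of them is either positive or identically zero.

Finally, we record the cut-offs for power weights. Let $\xi:\R\to[0,1]$ be Lipschitz, with $\xi=1$ on $(-\infty,1]$ and $\xi=0$ on $[2,\infty)$. Put $\zeta_k^\pm(x):=\xi(\pm k^{-1}\log|x|)$. Since $s+2\theta/(q-1)=2+2\Theta$, we have
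\begin{equation}\label{cut}
\int_{\R^N}|x|^{-\frac{2\theta}{q-1}}|\nabla\zeta_k^\pm|^s\,dx\leq Ck^{-s}\int_k^{2k}e^{\pm(N-2-2\Theta)t}\,dt.
\end{equation}
For $\zeta_k^+$, which cuts off infinity, this tends to zero if $\Theta\geq(N-2)/2$. For $\zeta_k^-$, which cuts off the origin, it tends to zero if $\Theta\leq(N-2)/2$.

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\label{s3}

Let $\Omega$ and $\Gamma$ be as in Theorem~\ref{main}. We fix an increasing sequence of smooth bounded domains $\omega_k$ with union $\Omega$ and $\overline{\omega_k}\subseteq\Omega_\Gamma$. If $\Gamma\neq\emptyset$, we require every $\omega_k$ to contain a fixed collar $\{x\in\Omega_0:\ {\rm dist}(x,\Gamma)<2\delta\}$.

\begin{lemma}\label{min}
If $Q_V\geq0$ fails, then \eqref{eq}--\eqref{bc} has a minimal solution $\underline u$.
\end{lemma}

\begin{proof}
For large $k$, the first Dirichlet eigenvalue of $-\Delta-V$ in $\omega_k$ is negative. A small multiple of the positive eigenfunction is then a sub-solution in $\omega_k$, and a large constant is a super-solution. So \eqref{eq} has a positive solution $u_k$ in $\omega_k$ that vanishes on $\partial\omega_k$. By comparison, $u_k\leq u_{k+1}$, and $u_k\leq u$ for every solution $u$ of \eqref{eq}--\eqref{bc}. By Lemma~\ref{KO}, the sequence $u_k$ converges in $C^1_{\rm loc}(\Omega)$ to a positive solution $\underline u$ of \eqref{eq}.

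If $\Gamma\neq\emptyset$, then the $u_k$ are uniformly bounded on $\{{\rm dist}(x,\Gamma)=\delta\}$. Comparison with a large constant extends this bound to $\{{\rm dist}(x,\Gamma)<\delta\}$. The boundary $W^{2,p}$ estimates show that $\underline u$ vanishes continuously on $\Gamma$.
\end{proof}

\begin{proposition}\label{conv}
If $(\mathcal C)$ fails, then there is a smooth potential $V$ with $Q_V\geq0$ such that \eqref{eq}--\eqref{bc} has infinitely many solutions.
\end{proposition}

\begin{proof}
The argument has three steps. We fix a ball $B$ with $\overline B\subset\Omega$, and $m\in C^\infty(\Omega)$ with $1/2\leq m\,b^{2/(q-1)}\leq2$. We write $\|\psi\|:=(\int_\Omega m|\nabla\psi|^s\,dx)^{1/s}$.

\vspace{0.2cm}
\noindent{\bf Step 1.} There exists $G\in C^1(\Omega)$ with $\|G\|<\infty$ such that $Y:=m|\nabla G|^{s-2}\nabla G$ satisfies
\begin{equation}\label{flow}
\int_\Omega Y\cdot\nabla\psi\,dx=\int_B\psi\,dx\quad\text{for all }\psi\in\Lip(\Omega_\Gamma).
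\end{equation}

\noindent\emph{Proof of Step 1.} We claim that $|\int_B\psi\,dx|\leq C\|\psi\|$ on $\Lip(\Omega_\Gamma)$. Otherwise, there are $\psi_k$ with mean value $1$ on $B$ and $\|\psi_k\|\to0$. As $\Omega$ is connected, the Poincar\'e inequality gives $\psi_k\to1$ in $L^s_{\rm loc}(\Omega)$. A subsequence of $\min\{\psi_k^+,1\}$ then verifies $(\mathcal C)$, which is excluded.

By the claim and the Poincar\'e inequality, the completion of $\Lip(\Omega_\Gamma)$ under $\|\cdot\|$ is a reflexive space, continuously embedded in $W^{1,s}_{\rm loc}(\Omega)$. On this space, the convex coercive functional $\frac1s\|\psi\|^s-\int_B\psi\,dx$ has a minimizer $G$, whose Euler--Lagrange equation is \eqref{flow}. Weak solutions of $-{\rm div}(m|\nabla G|^{s-2}\nabla G)\in L^\infty$, with $m$ smooth and positive, are of class $C^1$ by \cite{DiB,To}.

\vspace{0.2cm}
\noindent{\bf Step 2.} There is a positive $h\in C^\infty(\Omega)$, smooth up to $\Gamma$ and vanishing there, such that $V:=-\Delta h/h$ is a potential and $\int_\Omega b\,h^{q+1}\,dx<\infty$. Moreover,
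\begin{equation}\label{sub}
\left(\int_\Omega F\,\frac{\phi}{h}\,dx\right)^2\leq C\,Q_V(\phi)\quad\text{for all }\phi\in C_c^\infty(\Omega),
\end{equation}
where $F$ is bounded, has compact support in $\Omega$, and satisfies $\int_\Omega F\,dx=|B|$.

\vspace{0.2cm}
\noindent\emph{Proof of Step 2.} If $\Gamma=\emptyset$, let $\chi\equiv1$. Otherwise, let $0\leq\chi\leq1$ be smooth, equal to $0$ in a collar of $\Gamma$, and equal to $1$ outside a larger collar whose closure does not meet $K\cup\overline B$. Set $F:=\mathbf 1_B-Y\cdot\nabla\chi$. Using $1-\chi$ and $\chi\psi$ as test functions in \eqref{flow}, we get $\int_\Omega F\,dx=|B|$ and
\begin{equation}\label{flow2}
\int_\Omega\chi\,Y\cdot\nabla\psi\,dx=\int_\Omega F\psi\,dx\quad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
The continuous function $h_0:=(|\nabla G|^2/b)^{1/(q-1)}$ satisfies
\[
b\,h_0^{q+1}\leq2m|\nabla G|^s\qquad\text{and}\qquad |Y|^2\leq2m|\nabla G|^s\,h_0^2.
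\]
By the first inequality, we can choose a smooth $h>h_0$ with $\int_\Omega b\,h^{q+1}\,dx<\infty$. If $\Gamma\neq\emptyset$, we modify $h$ in the collar where $\chi=0$, keeping it positive, so that near $\Gamma$ it equals the first Dirichlet eigenfunction of $\Omega_0$. Then $V$ is smooth in $\Omega$ and constant near $\Gamma$. The second inequality gives $\int_\Omega\chi^2|Y|^2h^{-2}\,dx<\infty$. Now \eqref{sub} follows from \eqref{flow2} with $\psi=\phi/h$, the Cauchy--Schwarz inequality and \eqref{gs}. In particular, $Q_V\geq0$.

\vspace{0.2cm}
\noindent{\bf Step 3.} For every small $\gamma>0$, problem \eqref{eq}--\eqref{bc} has a solution $u_\gamma\leq\gamma h$.

\vspace{0.2cm}
\noindent\emph{Proof of Step 3.} Since $\gamma h$ is a super-solution, \eqref{eq} has a solution $u_k$ in $\omega_k$ with $0\leq u_k\leq\gamma h$ and $u_k=\gamma h$ on $\partial\omega_k$. The function $z_k:=\gamma h-u_k\in H^1_0(\omega_k)$ solves $-\Delta z_k-Vz_k=b\,u_k^q$. Therefore
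\[
Q_V(z_k)=\int_{\omega_k}b\,u_k^q\,z_k\,dx\leq\gamma^{q+1}\int_\Omega b\,h^{q+1}\,dx.
\]
By density, \eqref{sub} holds for $z_k$. A subsequence of $u_k$ converges in $C^1_{\rm loc}(\Omega)$ to a solution $u_\gamma$ of \eqref{eq} with $0\leq u_\gamma\leq\gamma h$ and
\[
\left|\gamma|B|-\int_\Omega F\,\frac{u_\gamma}{h}\,dx\right|\leq C\gamma^{\frac{q+1}2},
\]
where $C$ does not depend on $\gamma$. As $q>1$, this forces $u_\gamma\not\equiv0$, and hence $u_\gamma>0$, for small $\gamma$. The bound $u_\gamma\leq\gamma h$ shows that $u_\gamma$ vanishes on $\Gamma$. It also shows that $u_\gamma\to0$ as $\gamma\to0$, so infinitely many of these solutions are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a). Proposition~\ref{comp} gives (b) and, with $v\equiv0$, shows that there is no solution if $Q_V\geq0$. Together with Lemma~\ref{min}, this proves (c). If (a) fails, then Proposition~\ref{conv} shows that (b) and (c) both fail.
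\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) The set $K$ has zero $W^{1,s}$-capacity exactly when there are Lipschitz functions $0\leq\eta_k\leq1$, with compact support in $\Omega_0$ and equal to $1$ near $K$, such that $\nabla\eta_k\to0$ in $L^s$. In this case, a subsequence of $1-\eta_k$ verifies $(\mathcal C)$. Conversely, let $\zeta_k$ be as in $(\mathcal C)$, extended by zero to $K$. We can take $\eta_k=\eta\,(1-\zeta_k)$, where $\eta\in C_c^\infty(\Omega_0)$ is a cut-off equal to $1$ near $K$.

(2) If $\Theta\leq(N-2)/2$, then $(\mathcal C)$ follows from \eqref{cut}. Let $\Theta>(N-2)/2$ and $\overline{B_{r_0}(0)}\subset\Omega_0$. Every $\zeta\in\Lip(\Omega_\Gamma)$ vanishes near zero. So, for $|e|=1$ and $0<r<r_0$, H\"older's inequality gives
\[
|\zeta(re)|^s\leq C\int_0^{r_0}t^{N-2-2\Theta}\,|t\,\nabla\zeta(te)|^s\,\frac{dt}t.
\]
Integrating, we find $\int_{B_{r_0}(0)}|\zeta|^s\,dx\leq C\int_\Omega b^{-2/(q-1)}|\nabla\zeta|^s\,dx$. Hence $(\mathcal C)$ fails.
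\end{proof}

\section{Proof of Theorem~\ref{class}}\label{s4}

If $\Theta=(N-2)/2$, then the functions $\zeta_k^+\zeta_k^-$ verify $(\mathcal C)$ by \eqref{cut}. Thus (1) follows from Theorem~\ref{main}.

We turn to (2). The Kelvin transform $|x|^{2-N}u(x/|x|^2)$ solves \eqref{eq} with the coefficients $|x|^{-4}V(x/|x|^2)$ and $|x|^{(N-2)q-N-2}\,b(x/|x|^2)$. It preserves the quadratic form and changes $\Theta$ into $N-2-\Theta$. We may therefore assume that $\Theta>(N-2)/2$. Then, by \eqref{cut}, Proposition~\ref{comp} applies in $\{|x|>r\}$ with $\Gamma=\{|x|=r\}$, for every $r>0$.

\vspace{0.2cm}
\noindent{\bf Step 1.} Any two distinct solutions $u,v\in\mathcal S$ are strictly ordered.

\vspace{0.2cm}
\noindent\emph{Proof of Step 1.} By the strong maximum principle, it suffices to show that $u-v$ does not change sign. Suppose that it does, and set $M(r):=\max_{|x|=r}u/v$. Since $cv$ is a super-solution for every $c\geq1$, we have
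\[
u\leq\max\{1,M(r)\}\,v\quad\text{in }\{|x|\geq r\}.
\]
It follows that $M(r)\to M:=\sup_\Omega u/v\in(1,\infty]$ as $r\to0$. Exchanging $u$ and $v$, we also see that every small sphere $\{|x|=r\}$ contains a point where $u<v$.

Lemma~\ref{KO}, applied in the balls $B_{|x|/2}(x)$, gives $b\,(u^{q-1}+v^{q-1})\leq C|x|^{-2}$ near zero. Hence $|\Delta u|\leq C|x|^{-2}u$ and $|\Delta v|\leq C|x|^{-2}v$ there. Both functions thus satisfy the Harnack inequality on $\{r/4\leq|x|\leq4r\}$, with a constant independent of small $r$. In particular, $M<\infty$.

The function $Z:=Mv-u$ is non-negative and, near zero,
\[
-\Delta Z\geq VZ-b\left((Mv)^q-u^q\right)\geq\left(V-q\,b\,(Mv)^{q-1}\right)Z\geq-C|x|^{-2}Z.
\]
Fix a unit vector $e$ and put $Z_r(y):=Z(ry)/v(re)$. Both $Z_r$ and $\Delta Z_r$ are uniformly bounded on $\{1/4\leq|y|\leq4\}$. Along a sequence $r\to0$, the functions $Z_r$ therefore converge in $C^1(\{1/2\leq|y|\leq2\})$ to some $Z_0\geq0$ with $-\Delta Z_0+CZ_0\geq0$. By the Harnack inequality for $v$,
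\[
\min_{|y|=1}Z_r\leq C\,(M-M(r))\to0\qquad\text{and}\qquad\max_{|y|=1}Z_r\geq(M-1)/C.
\]
So $Z_0$ has an interior zero without vanishing identically. This contradicts the strong maximum principle.

\vspace{0.2cm}
\noindent{\bf Step 2.} The set $I:=\{u(x_0):\ u\in\mathcal S\}$ has the form stated in (i) or (ii).

\vspace{0.2cm}
\noindent\emph{Proof of Step 2.} By Lemma~\ref{KO}, the set $I\cup\{0\}$ is compact. Let $\underline u\equiv0$ if $Q_V\geq0$, and let $\underline u$ be given by Lemma~\ref{min} otherwise. It is enough to show that $t\in I$ whenever $\underline u(x_0)<t<u(x_0)$ for some $u\in\mathcal S$.

Let $k$ be so large that $x_0\in\omega_k:=\{1/k<|x|<k\}$. For $0<\tau\leq1$, the function $\tau u$ is a sub-solution. So there is a unique positive solution $u_{k,\tau}$ in $\omega_k$ that equals $\tau u$ on $\partial\omega_k$. By comparison,
\[
u_{k,\tau}\leq u_{k,\tau'}\leq(\tau'/\tau)\,u_{k,\tau}\quad\text{for }\tau<\tau'.
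\]
Thus $u_{k,\tau}(x_0)$ is continuous in $\tau$, and it equals $u(x_0)$ for $\tau=1$. As $\tau\to0$, the functions $u_{k,\tau}$ decrease to a non-negative solution that vanishes continuously on $\partial\omega_k$. By Proposition~\ref{comp}, this limit is at most $\underline u$. Hence $u_{k,\tau_k}(x_0)=t$ for some $\tau_k$. A subsequence of $u_{k,\tau_k}$ converges to an element of $\mathcal S$ with value $t$ at $x_0$.

\vspace{0.2cm}
Steps 1 and 2 prove (2). Finally, let $O$ be an orthogonal map that preserves $V$ and $b$. For $u\in\mathcal S$, the solutions $u$ and $u\circ O$ are ordered and have the same mean on every sphere centered at zero. Hence they coincide. \qed

\section{Construction of the perforated domain}\label{s5}

We first construct a solution of the Helmholtz equation with prescribed decay, and then define the domain as the set where it is positive. We write $\jx:=(1+|x|^2)^{1/2}$ and $d(x):={\rm dist}(x,2\pi\mathbb Z^N)$.

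\begin{lemma}\label{dom}
Let $N\geq3$ and $0<\alpha<(N-2)/2$. There exist $\mu>0$, $r_1\in(0,1)$ and $h\in C^\infty(\R^N)$ such that $\Omega:=\{h>0\}$ and $\Pi:=\{d\geq r_1\}$ have the following properties.
\begin{enumerate}
\item[{\rm(a)}] The set $\Omega$ is connected, and is obtained from $\R^N$ by removing one closed hole inside each ball $B_{r_1}(n)$, $n\in2\pi\mathbb Z^N$. The boundaries of the holes are radial graphs about the points $n$. Their radii are bounded away from zero and bounded in every $C^j$, uniformly in $n$.
\item[{\rm(b)}] We have $-\Delta h=\mu h$ and $h\leq C\jx^{-\alpha}$ in $\Omega$, and $h\geq C^{-1}\jx^{-\alpha}$ in $\Pi$.
\item[{\rm(c)}] We have $\lambda_1(\Omega)=\mu$ and
\begin{equation}\label{hardy}
\int_\Pi\frac{\phi^2}{\jx^2}\,dx\leq C\int_\Omega\left(|\nabla\phi|^2-\mu\phi^2\right)dx\quad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}
\end{enumerate}
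\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{The periodic profile.} Fix $\rho\in(0,1/2)$ so small that the first Dirichlet eigenvalue $\mu$ of $(\R^N/2\pi\mathbb Z^N)\setminus\overline{B_\rho(0)}$ satisfies $0<\mu<1/4$. Let $\varphi$ be a positive eigenfunction, seen as a periodic function on $\{d>\rho\}$. The boundary is analytic, so $\varphi$ continues analytically across it as a solution of $\Delta\varphi+\mu\varphi=0$, see \cite{MN}. By Hopf's lemma, its radial derivative from the nearest lattice point is positive on $\{d=\rho\}$.

Gluing this continuation to the constant $-1$, we obtain $\delta\in(0,\rho/2)$ and a periodic $\varphi\in C^\infty(\R^N)$ with the following properties. It is negative in $\{d<\rho\}$, its radial derivative is positive in $\{|d-\rho|\leq\delta\}$, and
\[
\sigma:=\Delta\varphi+\mu\varphi=0\quad\text{in }\{d\geq\rho-\delta\}.
\]
We set $r_1:=\rho+\delta$ and write $\varphi=\sum_{k\in\mathbb Z^N}\varphi_ke^{ik\cdot x}$. The coefficients $\varphi_k$ decay faster than any power of $|k|$.

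\vspace{0.2cm}
\noindent{\bf Step 2.} \emph{The envelope.} Let $\eta\geq0$, $\eta\not\equiv0$, be a Schwartz function whose Fourier transform is supported in the unit ball. For $0<\varepsilon<\sqrt\mu/4$, set
\[
E(x):=\left(\eta*\langle\cdot\rangle^{-\alpha}\right)(\varepsilon x).
\]
The tempered distribution $\widehat E$ is supported in $\overline{B_\varepsilon(0)}$. We use the inequality $\langle x-y\rangle^{-\alpha}\leq C\jx^{-\alpha}\langle y\rangle^\alpha$, letting derivatives fall on $\eta$. It shows that $E$ is comparable to $\langle\varepsilon x\rangle^{-\alpha}$, and that for every multi-index $\beta$,
\begin{equation}\label{env}
|\partial^\beta E(x-y)|\leq C_\beta\,\varepsilon^{|\beta|}\langle y\rangle^\alpha E(x)\quad\text{for all }x,y\in\R^N.
\end{equation}
The constants do not depend on $\varepsilon$.

\vspace{0.2cm}
\noindent{\bf Step 3.} \emph{Proof of {\rm(a)} and {\rm(b)}.} Fix $\vartheta\in C_c^\infty(B_{\sqrt\mu/2}(0))$ with $\vartheta=1$ on $B_{\sqrt\mu/4}(0)$. Define the kernels $J_k$ by
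\[
\widehat{J_k}(\xi)=\int_{\R^N}e^{-i\xi\cdot y}J_k(y)\,dy:=\vartheta(\xi)\,\frac{\mu-|k|^2}{\mu-|k+\xi|^2},\qquad k\in\mathbb Z^N.
\]
On the support of $\vartheta$, the modulus of the denominator is at least $3\mu/4$ if $k=0$, and at least $5|k|^2/16$ if $k\neq0$. Hence the $J_k$ form a bounded set of Schwartz functions, and $\int J_k\,dy=1$. We define
\[
h:={\rm Re}\sum_{k\in\mathbb Z^N}\varphi_k\,e^{ik\cdot x}\,(J_k*E).
\]
The series converges uniformly, with all its derivatives. Since $\vartheta=1$ near the support of $\widehat E$,
\[
(\Delta+\mu)\left(e^{ik\cdot x}\,(J_k*E)\right)=(\mu-|k|^2)\,e^{ik\cdot x}E.
\]
Summing over $k$, we get
\begin{equation}\label{helm}
\Delta h+\mu h=\sigma E\quad\text{in }\R^N.
\end{equation}
By \eqref{env} and the mean value theorem, we have, uniformly in $k$,
\[
|\partial^\beta(J_k*E-E)(x)|\leq\int_{\R^N}|J_k(y)|\,|\partial^\beta E(x-y)-\partial^\beta E(x)|\,dy\leq C_\beta\,\varepsilon E(x).
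\]
Also, $|\partial^\beta(1/E)|\leq C_\beta/E$ by \eqref{env}. Consequently,
\[
\|h/E-\varphi\|_{C^j(\R^N)}\leq C_j\,\varepsilon\quad\text{for every }j\geq0.
\]
We now fix $\varepsilon$ small. Then $h/E$ is negative in $\{d\leq\rho-\delta\}$ and bounded below by a positive constant in $\Pi$. In the shells $\{|d-\rho|\leq\delta\}$, its radial derivative is bounded below by a positive constant. The implicit function theorem gives the description of the holes in (a). Every point of $\Omega\setminus\Pi$ is joined radially, within $\Omega$, to the connected set $\Pi$. So $\Omega$ is connected. Since $\sigma=0$ in $\Omega$, property (b) follows from \eqref{helm} and the bounds on $h/E$.

\vspace{0.2cm}
\noindent{\bf Step 4.} \emph{Proof of {\rm(c)}.} By density, it suffices to prove \eqref{hardy} for $\phi\in C_c^\infty(\Omega)$. Let $\psi:=\phi/h$. From \eqref{gs} and (b), we have
\[
\int_\Pi\jx^{-2\alpha}|\nabla\psi|^2\,dx\leq C\,Q_\mu(\phi).
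\]
We extend $\psi|_\Pi$ into each ball $B_{r_1}(n)$ as follows. We subtract its mean over $B_1(n)\setminus B_{r_1}(n)$, apply a fixed $H^1$ extension operator, and add the mean back. The resulting function $\widetilde\psi\in H^1(\R^N)$ has compact support. By the Poincar\'e inequality,
\[
\int_{B_{r_1}(n)}|\nabla\widetilde\psi|^2\,dx\leq C\int_{B_1(n)\setminus B_{r_1}(n)}|\nabla\psi|^2\,dx.
\]
Hence $\int_{\R^N}\jx^{-2\alpha}|\nabla\widetilde\psi|^2\,dx\leq C\,Q_\mu(\phi)$. Next, ${\rm div}(x\jx^{-2\alpha-2})\geq(N-2-2\alpha)\jx^{-2\alpha-2}$. Integration by parts and the Cauchy--Schwarz inequality then give
\[
\int_{\R^N}\jx^{-2\alpha-2}\,\widetilde\psi^2\,dx\leq\frac4{(N-2-2\alpha)^2}\int_{\R^N}\jx^{-2\alpha}|\nabla\widetilde\psi|^2\,dx.
\]
Since $\phi^2\leq C\jx^{-2\alpha}\widetilde\psi^2$ in $\Pi$, we obtain \eqref{hardy}. In particular, $\lambda_1(\Omega)\geq\mu$.

For the reverse inequality, let $\zeta\in C_c^\infty(\R^N)$ equal $1$ on the unit ball, and put $\phi_L:=h\,\zeta(\cdot/L)\in H_0^1(\Omega)$. The equality in \eqref{gs} gives $Q_\mu(\phi_L)\leq CL^{N-2-2\alpha}$, while $\int_\Omega\phi_L^2\,dx\geq C^{-1}L^{N-2\alpha}$ for large $L$. Letting $L\to\infty$, we find that $\lambda_1(\Omega)=\mu$.
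\end{proof}

\section{Proof of Theorem~\ref{KPP}}\label{s6}

The function $g$ is continuous and strictly increasing on $[0,1]$. In parts (1) and (3), we use Lemma~\ref{key} with $\Gamma=\partial\Omega$ and $b\equiv1$. By \eqref{cut} with $\theta=0$, the functions $\zeta_k^+$ verify $(\mathcal C)$ in every domain whenever $(N-2)q\leq N+2$.

\subsection{Proof of (1)}

Let $u$ and $v$ be steady states, and let $c>1$. Set $W:=f(v)/v$, so that $Q_W\geq0$ by \eqref{gs}. The function $w:=u-cv$ vanishes on $\partial\Omega$ and satisfies
\[
-\Delta w=Ww-R,\qquad R:=u\,(g(u)-g(v)).
\]
In $\{w>0\}$ we have $R\geq u\,(g(u)-g(u/c))>0$.

If $N\leq2$, then $\int|\nabla\zeta_k^+|^2\,dx\to0$. Since $w\leq1$, inequality \eqref{cacc} shows that $\{w>0\}$ is empty. If $N\geq3$, then $(g(t)-g(t/c))/t^{q-1}$ is continuous and positive on $(0,1]$, and has a positive limit at zero. Thus $R\geq\kappa u^q\geq\kappa w^q$ in $\{w>0\}$ for some $\kappa>0$, and Lemma~\ref{key} gives $w\leq0$. In both cases, we let $c\to1$ and exchange $u$ and $v$ to conclude that $u=v$.

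Finally, suppose that $\lambda_1(\Omega)\geq f'(0)$ and that $u$ is a steady state. The same argument, with $W\equiv f'(0)$, $w=u$ and $R=u\,g(u)$, gives $u\leq0$. This is a contradiction.

\subsection{Proof of (2)}

Since $q>\frac{N+2}{N-2}$, we can choose $\alpha$ such that
\begin{equation}\label{alpha}
\frac N{q+1}<\alpha<\frac{N-2}2.
\end{equation}
Let $\mu$, $h$, $\Omega$ and $\Pi$ be given by Lemma~\ref{dom}. Multiplying $f$ by a positive constant amounts to dilating the domain, so we may assume that $f'(0)=\mu$.

Let $\Omega'$ be obtained from $\Omega$ by filling in finitely many holes, possibly none. This domain is uniformly smooth. If enough holes are filled, then it contains a large ball and $\lambda_1(\Omega')<\mu$. It therefore suffices to find a continuum of steady states in any such $\Omega'$.

Fix a smooth $0\leq\chi\leq1$ that vanishes near the filled holes and equals $1$ outside a bounded set. Let $0<\gamma\leq1/\sup_\Omega h$. For large integers $j$, let $T_j:=(-(2j+1)\pi,(2j+1)\pi)^N$. The boundary of this cube meets no hole. The constants $0$ and $1$ are a sub-solution and a super-solution, so there is a weak solution $u_j\in H^1(\Omega'\cap T_j)$ of
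\[
-\Delta u_j=f(u_j),\quad0\leq u_j\leq1\ \text{ in }\Omega'\cap T_j,\qquad u_j=\gamma h\ \text{ on }\partial T_j,\qquad u_j=0\ \text{ on }T_j\cap\partial\Omega'.
\]
In $\Omega\cap T_j$, the function $z_j:=u_j-\gamma h$ satisfies $|z_j|\leq1$ and
\[
-\Delta z_j-\mu z_j=-u_j\,g(u_j).
\]
Moreover, $\chi z_j\in H^1_0(\Omega\cap T_j)$. We test the equation with $\chi^2z_j$. The product $-z_ju_jg(u_j)$ is positive only where $u_j<\gamma h$, and there it is at most $(\gamma h)^2g(\gamma h)\leq C(\gamma h)^{q+1}$. Hence
\[
Q_\mu(\chi z_j)=\int z_j^2|\nabla\chi|^2\,dx-\int\chi^2z_j\,u_j\,g(u_j)\,dx\leq\int_{\R^N}|\nabla\chi|^2\,dx+C\int_\Omega(\gamma h)^{q+1}\,dx.
\]
The right-hand side does not depend on $j$, and it is finite by the first inequality in \eqref{alpha}.

A subsequence of $u_j$ converges in $C^1_{\rm loc}(\overline{\Omega'})$ to a solution $0\leq u_\gamma\leq1$ of $-\Delta u=f(u)$ that vanishes on $\partial\Omega'$. By \eqref{hardy} and Fatou's lemma,
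\[
\int_\Pi\frac{(u_\gamma-\gamma h)^2}{\jx^2}\,dx<\infty.
\]
On the other hand, Lemma~\ref{dom}(b) and the second inequality in \eqref{alpha} give
\[
\int_\Pi\frac{h^2}{\jx^2}\,dx=\infty.
\]
It follows that $u_\gamma\not\equiv0$, and that $u_\gamma\neq u_{\gamma'}$ for $\gamma\neq\gamma'$. By the strong maximum principle, each $u_\gamma$ is positive in $\Omega'$. This proves (2).

\subsection{Proof of (3)}

Steady states in $\tau\Omega$ correspond to steady states in $\Omega$ for the reaction $\nu f$, where $\nu=\tau^2$. Let $\mathcal S_\nu$ be the set of the latter. We claim that
\begin{equation}\label{order}
u\leq v\quad\text{whenever }u\in\mathcal S_\nu,\ v\in\mathcal S_{\nu'}\text{ and }\nu<\nu'.
\end{equation}
Let $c>1$, $w:=u-cv$ and $W:=\nu'f(v)/v$. Then $Q_W\geq0$ and $-\Delta w=Ww-R$, where $R:=u\,(W-\nu f(u)/u)$. In $\{w>0\}$ we have $v<u$ and $v<1/c$, so that
\[
R\geq(\nu'-\nu)\,u\,f(v)/v\geq(\nu'-\nu)\,c\,f(1/c)\,w.
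\]
Since $w\leq1$, we can apply Lemma~\ref{key} with any $q>1$ such that $(N-2)q\leq N+2$. Thus $w\leq0$, and \eqref{order} follows as $c\to1$.

For $x\in\Omega$ and $\mathcal S_\nu\neq\emptyset$, consider the open interval between the infimum and the supremum of $\{u(x):\ u\in\mathcal S_\nu\}$. By \eqref{order}, these intervals are disjoint for distinct $\nu$. So, for fixed $x$, at most countably many of them are non-empty. Letting $x$ range over a countable dense subset of $\Omega$, we obtain (3). \qed

\section{Comments and remarks}\label{s7}

\begin{remark}\rm
Under $(\mathcal C)$, Proposition~\ref{comp} also gives uniqueness of positive solutions for any non-negative data on $\Gamma$. It controls sign-changing solutions as well. Let $-\Delta u-Vu+b|u|^{q-1}u=0$ with $u=0$ on $\Gamma$, in the setting of Theorem~\ref{main}. Applying the proposition to $\pm u$, we find that $u\equiv0$ if $Q_V\geq0$, and that $|u|\leq\underline u$ otherwise.
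\end{remark}

\begin{remark}\rm
Consider the weighted equation $-{\rm div}(a\nabla v)-Vv+b\,v^q=0$, with $a$ smooth and positive on $\Omega_\Gamma$. The substitution $u=a^{1/2}v$ turns it into \eqref{eq}, with a new potential and with $b\,a^{-(q+1)/2}$ in place of $b$. Theorem~\ref{main} therefore holds for this equation, with the weight $a^{(q+1)/(q-1)}\,b^{-2/(q-1)}$ in $(\mathcal C)$.
\end{remark}

\begin{remark}\label{fourth}\rm
The case $t_-<t_+$ of Theorem~\ref{class}(2)(ii) does not arise for \eqref{model}, but it does for other potentials. Let $b=|x|^\theta$, $\Theta>(N-2)/2$ and $\lambda^*<\lambda\leq\lambda_H$. Take $V=\lambda|x|^{-2}+V_0$, where $0\leq V_0\in C_c^\infty(\R^N\setminus\{0\})$ is so large that $Q_V\geq0$ fails. Near zero, the multiples of $|x|^{-(N-2)/2}$ are super-solutions. Comparing them with the functions $u_k$ of Lemma~\ref{min} gives $\underline u=O(|x|^{-(N-2)/2})$ as $|x|\to0$.

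On the other hand, $U_0=(\lambda-\lambda^*)^{1/(q-1)}|x|^{-\Theta}$ is a sub-solution. Solving in annuli with boundary data $U_0$ and using Lemma~\ref{KO}, we obtain a solution above $U_0$, which must differ from $\underline u$. For a general potential, Theorem~\ref{class} determines the structure of $\mathcal S$, but does not decide whether the interval is degenerate.
\end{remark}

\end{document}
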